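\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exceptional Smirnov domains]{An elementary classification of exceptional Smirnov domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane domain is exceptional if it carries a positive harmonic function with zero boundary values and constant normal derivative. Khavinson, Lundberg, and Teodorescu proved that an exceptional Smirnov domain which is simply connected, or has a bounded connected complement, is a halfplane, the exterior of a disk, or similar to the image of the strip $|\Im s|<\pi/2$ under $s+\sinh s$. We give a short, self-contained proof. It uses no Martin boundary, no theorem of Denjoy--Carleman--Ahlfors type, no regularity theory, and no minimal surfaces. The boundary conditions need only hold almost everywhere, and the number of boundary components is not assumed finite.
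\end{abstract}

\maketitle

\section{Introduction}

L. Hauswirth, F. H\'elein, and F. Pacard \cite{HHP} asked which domains $\Omega\subset\CC$ carry a positive harmonic function $u$ with $u=0$ and $\p u/\p n=1$ on $\p\Omega$. They called such a domain \emph{exceptional} and $u$ its \emph{roof function}. To the two obvious examples, the halfplane and the exterior of a disk, they added a third:
$$
\Omega_0=\{s+\sinh s:\ |\Im s|<\pi/2\},\qquad u(s+\sinh s)=\Re\cosh s .
$$
D. Khavinson, E. Lundberg, and R. Teodorescu \cite[Theorems 3.1, 5.1, 6.1 and Corollary 4.3]{KLT} characterized these three domains as follows. (The definitions are recalled in Section \ref{sec:weak}.)

\begin{thm}[Khavinson, Lundberg, Teodorescu]\label{thm:main}
Let $\Omega$ be a Smirnov domain that has a weak roof function.
\begin{itemize}
\item[(a)] If $\CC\setminus\Omega$ is bounded and connected, then it is a closed disk.
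\item[(b)] If $\Omega$ is simply connected, then it is a halfplane or is similar to $\Omega_0$.
\end{itemize}
\end{thm}

The substantial part is (b). Its proof in \cite{KLT} rests on a theorem of A. Eremenko, which bounds $\nabla u$ by comparison with a hyperbolic metric and shows that $u$ is a combination of at most two Martin functions. The latter fact is taken from B. Kjellberg's theorem \cite{K}, a result of Denjoy--Carleman--Ahlfors type. The domain $\Omega_0$ is then identified through canonical factorization, the argument principle, and a differential equation. The later treatments in \cite{EL,KL} also depend on Carleman's method. M. Traizet \cite{T} took a different route, through minimal surfaces. It allows multiply connected domains, but it requires classical solutions and finitely many boundary components, so it does not contain (b).

The observation behind the present proof is that the sharp count of Martin functions is unnecessary. It is enough to know that the Herglotz measure of $u$ has \emph{finite} support, and this follows from the mean value inequality. The derivative of the conformal map is then rational. Each of its poles uses up half of the area of a large disk, so there are at most two of them, and the map can be written down at once.

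In Section \ref{sec:weak} we prove the one estimate that is needed. Section \ref{sec:disk} contains the proof of (a). In Section \ref{sec:count} we count the poles, and in Section \ref{sec:sc} we finish the proof of (b). Section \ref{sec:remarks} has some closing comments.

\begin{remark}
The ingredients have precedents. From \cite{KLT} we keep the plan of using the Herglotz measure and of recovering an outer function from its boundary modulus. Lemma \ref{lemma:reverse} is a version of K. M. Dyakonov's reverse Schwarz--Pick inequality \cite{Dy}. A proof of that inequality by subharmonicity is attributed there to H. Hedenmalm, and an argument close to ours appears in \cite[Section 2]{Kh}. Passing to subharmonic functions with disjoint positivity sets, as in Lemma \ref{lemma:finite}, is classical (cf. \cite{K}), and counting such functions by a mean value inequality is familiar from geometric analysis (cf. \cite{LW}). That each end occupies an angle $\pi$ at infinity was used by Traizet \cite[Section 2.4]{T}. What we add is the combination of these ideas, which makes the heavier tools unnecessary. None of the results mentioned in this remark is assumed below.
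\end{remark}

\section{Weak Solutions, Outer Functions, and a Growth Estimate}\label{sec:weak}

Let $\DD$ be the unit disk and $\TT=\p\DD$. We use four textbook theorems (see \cite{ABR,Pom,RN}).

\begin{itemize}
\item[(i)] (Herglotz) A positive harmonic function $V$ in $\DD$ is the Poisson integral
$$
V(\zeta)=\int_\TT\frac{1-|\zeta|^2}{|t-\zeta|^2}\,d\mu(t)
$$
of a unique finite positive measure $\mu$. In particular, it satisfies Harnack's inequality $|\nabla V(\zeta)|\le 2V(\zeta)/(1-|\zeta|^2)$.
\item[(ii)] (B\^ocher) A positive harmonic function in $\DD\setminus\{0\}$ is the sum of $C\log(1/|\zeta|)$, with $C\ge0$, and a function harmonic in $\DD$.
\item[(iii)] (Koebe) If $h$ maps $\DD$ conformally onto $\Omega\subset\CC$, then
$$(1-|\zeta|^2)|h'(\zeta)|\le4\dist(h(\zeta),\p\Omega).$$
\item[(iv)] (Fej\'er--Riesz) A trigonometric polynomial that is strictly positive on $\TT$ equals $|p|^2$ there, for some polynomial $p$ with no zeros in $\overline{\DD}$.
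\end{itemize}

A zero-free analytic function $G$ in $\DD$ is \emph{outer} if $\log|G|$ is the Poisson integral of an integrable function on $\TT$. That function is then the radial limit of $\log|G|$ almost everywhere, and we denote it by $\log|G(\xi)|$. Thus an outer function is determined by its boundary modulus up to a unimodular constant. A rational function with no zeros or poles in $\DD$ is outer, because $1-c\zeta$ is outer for $|c|\le1$.

If $\Omega\ne\CC$ is simply connected, let $h$ map $\DD$ conformally onto $\Omega$. Then $\Omega$ is \emph{Smirnov} if $h'$ is outer. If $\CC\setminus\Omega$ is bounded, connected, and has more than one point, let $h$ map $\DD$ conformally onto $\Omega\cup\{\infty\}$ with $h(0)=\infty$. Then $\Omega$ is \emph{Smirnov} if $\zeta^2h'$ is outer. Rectifiability of the boundary is usually included in these definitions, but we shall not need it.

A \emph{weak roof function} is a positive harmonic function $u$ in $\Omega$ such that
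\begin{equation}\label{eq:weak}
u(h(r\xi))\to0,\qquad|\nabla u|(h(r\xi))\to1\qquad\text{as $r\to1$, for a.e. $\xi\in\TT$.}
\end{equation}
This is the form in which the boundary conditions enter \cite[Corollary 4.3]{KLT}. On a locally rectifiable boundary it holds whenever the boundary conditions hold nontangentially almost everywhere with respect to arclength (see \cite[Ch. 6]{Pom}).

Throughout, $U=u\circ h$. At a point $\xi$ where (\ref{eq:weak}) holds, we have
$$
r\,|\nabla U(r\xi)|\le\frac{U(r\xi)}{1-r}\le\sup_{r<\rho<1}|\nabla U(\rho\xi)|,\qquad 0<r<1.
$$
The first inequality is Harnack's in the disk $|\zeta-\xi/2|<1/2$, and the second comes from integrating along the radius. Since $|\nabla U|=(|\nabla u|\circ h)\,|h'|$, we get
\begin{equation}\label{eq:bc}
\lim_{r\to1}\frac{U(r\xi)}{1-r}=|h'(\xi)|\qquad\text{for a.e. }\xi\in\TT .
\end{equation}
This is the Neumann condition written as a difference quotient. It is the only boundary information used from now on.

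\begin{lemma}\label{lemma:reverse}
Let $V$ be positive and harmonic in $\DD$, and let $G$ be outer. Suppose that $\limsup_{r\to1}V(r\xi)/(1-r)\le|G(\xi)|$ for a.e. $\xi\in\TT$. Then
$$
\frac{2V(\zeta)}{1-|\zeta|^2}\le|G(\zeta)|,\qquad\zeta\in\DD .
$$
\end{lemma}

\begin{proof}
Denote the left side by $Q(\zeta)$. Harnack's inequality $|\nabla V|\le Q$ gives both
$$
\Delta\log Q=\frac{Q^2-|\nabla V|^2}{V^2}\ge0
$$
and
$$
\frac{d}{dr}\log\big(rQ(r\xi)\big)\ge\frac1r+\frac{2r}{1-r^2}-\frac{2}{1-r^2}=\frac{1-r}{r(1+r)}>0 .
$$
By the second inequality and the hypothesis, $rQ(r\xi)\le|G(\xi)|$ for all $r<1$ and a.e. $\xi$. By the first, for fixed $r\in(0,1)$ the function $\log(rQ(r\zeta))$ is subharmonic near $\overline{\DD}$. It is therefore at most the Poisson integral of $\log|G(\xi)|$, which is $\log|G(\zeta)|$. Let $r\to1$.
\end{proof}

\begin{cor}\label{cor:dist}
A weak roof function of a simply connected Smirnov domain satisfies $u(z)\le2\dist(z,\p\Omega)$.
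\end{cor}

\begin{proof}
By (\ref{eq:bc}), the lemma applies to $V=U$ and $G=h'$. Now use (iii).
\end{proof}

\section{The Case When the Complement is Bounded}\label{sec:disk}

Here we follow \cite[Theorem 3.1]{KLT}. Lemma \ref{lemma:reverse} serves to check that a weak roof function is a multiple of Green's function.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By (ii), $U=C\log(1/|\zeta|)+V$, where $C\ge0$ and $V$ is harmonic in $\DD$. Clearly $V\le U$, and $V\ge0$ by the minimum principle.

Suppose $V(0)>0$. Lemma \ref{lemma:reverse} with $G=\zeta^2h'$ shows that the mean of $|h'|$ over $|\zeta|=r$ is at least $2V(0)/(1-r^2)$. So $h'$ is not integrable over the annulus $1/2<|\zeta|<1$. But it is even square integrable there, since the image of the annulus is bounded and so has finite area. Hence $V\equiv0$.

Now (\ref{eq:bc}) says that the outer function $\zeta^2h'$ has boundary modulus $C$, so it is constant. Thus $h=A/\zeta+B$, and $\Omega=\{|z-B|>|A|\}$.
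\end{proof}

\section{The Herglotz Measure of a Roof Function}\label{sec:count}

In this section and the next, $\Omega$ is a simply connected Smirnov domain with a weak roof function $u$, and $\mu$ is the measure that represents $U$ in (i). We begin with a crude bound, in which the value of the constant plays no role.

\begin{lemma}\label{lemma:finite}
The support of $\mu$ has at most eight points.
\end{lemma}

\begin{proof}
Suppose the support contains $n$ distinct points. Partition $\TT$ into arcs $I_1,\dots,I_n$ with $\mu(I_j)>0$. Then $u=u_1+\dots+u_n$, where $u_j\circ h$ is the Poisson integral of $\mu|_{I_j}$. Set
$$
v_j=\max(2u_j-u,\,0)\ \text{ in }\Omega,\qquad v_j=0\ \text{ in }\CC\setminus\Omega .
$$
In $\Omega$ we have $0\le v_j\le u\le2\dist(z,\p\Omega)$, by Corollary \ref{cor:dist}. So $v_j$ is continuous in $\CC$ and is $O(|z|)$ at infinity. Being nonnegative, and harmonic where it is positive, it is subharmonic in $\CC$. It is not identically zero, since $2u_j\le u$ would give $2\mu(I_j)\le\mu(I_j)$ by (i). Finally, the sets $\{v_j>0\}=\{u_j>u/2\}$ are pairwise disjoint.

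Let $M_j(R)=\max_{|z|\le R}v_j$, and let $\delta_j(R)$ be the proportion of the area of the disk $|z|<2R$ on which $v_j>0$. The mean value inequality, on disks of radius $R$ centered at points of $|z|\le R$, gives
$$
M_j(R)\le4\,\delta_j(R)\,M_j(2R).
$$
Since $\sum_j\delta_j(R)\le1$, we have $\prod_j\delta_j(R)\le n^{-n}$. Hence $M=M_1\cdots M_n$ satisfies
$$
M(2R)\ge(n/4)^nM(R).
$$
Fix $R$ with $M(R)>0$ and iterate. As $k\to\infty$,
$$
(n/4)^{nk}M(R)\le M(2^kR)=O(2^{nk}).
$$
Therefore $n/4\le2$.
\end{proof}

\begin{prop}\label{prop:two}
The measure $\mu$ consists of one or two atoms. The function $h'$ is rational, with a double pole at each atom and no other finite poles.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:finite}, $\mu$ consists of masses $m_j>0$ at distinct points $t_1,\dots,t_n$, where $n\ge1$. So (\ref{eq:bc}) becomes
$$
|h'(\xi)|=\sum_{j=1}^n\frac{2m_j}{|\xi-t_j|^2}=\frac{|p(\xi)|^2}{\prod_j|\xi-t_j|^2}.
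$$
Here $p$ is the polynomial without zeros in $\overline{\DD}$ obtained by applying (iv) to the strictly positive trigonometric polynomial $\sum_j2m_j\prod_{k\ne j}|\xi-t_k|^2$. The outer functions $h'$ and $p(\zeta)^2/\prod_j(\zeta-t_j)^2$ thus agree up to a unimodular constant.

It remains to show that $n\le2$. Integrating the Laurent expansion of $h'$ at $t_j$, we find $c_j>0$ such that
$$
|h'(\zeta)|\sim\frac{c_j}{|\zeta-t_j|^2},\qquad|h(\zeta)|\sim\frac{c_j}{|\zeta-t_j|}\qquad\text{as $\zeta\to t_j$ in $\DD$.}
$$
For large $R$ the sets
$$
A_j=\{\zeta\in\DD:\ c_j/R<|\zeta-t_j|<R^{-1/2}\}
$$
are disjoint. Their images under $h$ are then disjoint subsets of a disk $|z|\le(1+o(1))R$. A circle of small radius $\rho$ about $t_j$ meets $\DD$ in an arc of length $(\pi+o(1))\rho$, so the area of $h(A_j)$ is
$$
\int_{A_j}|h'|^2\,dA=(\pi+o(1))\,c_j^2\int_{c_j/R}^{R^{-1/2}}\frac{d\rho}{\rho^3}=\Big(\frac12+o(1)\Big)\pi R^2 .
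$$
Summing over $j$ and letting $R\to\infty$ gives $n/2\le1$.
\end{proof}

\section{The Case When the Domain is Simply Connected}\label{sec:sc}

One computation now produces both remaining domains, together with their roof functions.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $w=w(\zeta)$ be a M\"obius map of $\DD$ onto the halfplane $\Re w>0$ that sends one atom of $\mu$ to $\infty$ and the other, if there is one, to $0$. The Poisson kernels at these points are positive multiples of $\Re w$ and $\Re(1/w)$. Hence
$$
U=\Re\Big(a^2w+\frac{b^2}{w}\Big)=\Big(a^2+\frac{b^2}{|w|^2}\Big)\Re w,\qquad a>0,\quad b\ge0,
$$
where $b=0$ exactly when there is one atom. For a.e. $\xi\in\TT$, the value $w(\xi)$ is purely imaginary and $\Re w(r\xi)/(1-r)\to|w'(\xi)|$. So (\ref{eq:bc}) reads
$$
|h'|=\Big(a^2+\frac{b^2}{|w|^2}\Big)|w'|=\Big|\Big(a+\frac bw\Big)^2w'\Big|\qquad\text{a.e. on }\TT .
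$$
The rational function $(a+b/w)^2w'$ has no zeros or poles in $\DD$, because $\Re w>0$ there. It is therefore outer, and equals $h'$ up to a unimodular constant. After a rigid motion of $\Omega$,
$$
h=a^2w+2ab\log w-\frac{b^2}{w}.
$$

If $h'$ has one pole, then $b=0$ and $h=a^2w$. So $\Omega$ is the right halfplane and $u=\Re z$.

If $h'$ has two poles, then $b>0$, and we write $w=(b/a)e^s$ with $|\Im s|<\pi/2$. This gives
$$
h=2ab\,(s+\sinh s)+\mathrm{const},\qquad U=2ab\,\Re\cosh s .
$$
Thus $\Omega$ is similar to $\Omega_0$, and $u$ is the corresponding rescaling of the roof function of $\Omega_0$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

{\bf 1.} The inequality of Corollary \ref{cor:dist} also appears in the proof of \cite[Theorem 4.2]{KLT}. There it is obtained from the Neumann condition at a nearest boundary point, where a weak solution is not known a priori to satisfy it. Lemma \ref{lemma:reverse} uses the condition only almost everywhere. Combined with Harnack's inequality it also gives the sharp bound $|\nabla u|\le1$ in the simply connected case, although we had no need for this.

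{\bf 2.} Some use of the global univalence of $h$, as in Section \ref{sec:count}, cannot be avoided. For every $n$, the function $U=\Re\frac{1+\zeta^n}{1-\zeta^n}$ and the outer function $h'=2n(1-\zeta^n)^{-2}$ satisfy (\ref{eq:bc}), and $\mu$ has $n$ atoms. For $n\ge3$ these give exceptional flat surfaces in the sense of \cite{HHP} that overlap themselves in the plane.

{\bf 3.} The Smirnov condition cannot be dropped from Theorem \ref{thm:main}, because of the exterior pseudocircles constructed in \cite[Section 2]{KLT}. The higher-dimensional statements in \cite{KLT} are separate from the planar classification and are not treated here.

\begin{thebibliography}{99}

\bibitem{ABR} S. Axler, P. Bourdon, and W. Ramey, \emph{Harmonic Function Theory}, 2nd ed., Springer, New York, 2001.

\bibitem{Dy} K. M. Dyakonov, \emph{A reverse Schwarz--Pick inequality}, Comput. Methods Funct. Theory \textbf{13} (2013), 449--457.

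\bibitem{EL} A. Eremenko and E. Lundberg, \emph{Quasi-exceptional domains}, Pacific J. Math. \textbf{276} (2015), 167--183.

\bibitem{HHP} L. Hauswirth, F. H\'elein, and F. Pacard, \emph{On an overdetermined elliptic problem}, Pacific J. Math. \textbf{250} (2011), 319--334.

\bibitem{KL} D. Khavinson and E. Lundberg, \emph{A note on arclength null quadrature domains}, arXiv:2005.09822.

\bibitem{KLT} D. Khavinson, E. Lundberg, and R. Teodorescu, \emph{An overdetermined problem in potential theory}, Pacific J. Math. \textbf{265} (2013), 85--111; arXiv:1205.5165.

\bibitem{Kh} A. Kheifets, \emph{Automorphic Carath\'eodory--Julia theorem}, arXiv:2401.03606.

\bibitem{K} B. Kjellberg, \emph{On the growth of minimal positive harmonic functions in a plane region}, Ark. Mat. \textbf{1} (1951), 347--351.

\bibitem{LW} P. Li and J. Wang, \emph{Counting massive sets and dimensions of harmonic functions}, J. Differential Geom. \textbf{53} (1999), 237--278.

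\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{RN} F. Riesz and B. Sz.-Nagy, \emph{Functional Analysis}, Ungar, New York, 1955.

\bibitem{T} M. Traizet, \emph{Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal. \textbf{24} (2014), 690--720; arXiv:1301.6927.

\end{thebibliography}

\end{document}
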